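# Transcendental first integrals of Hamiltonians with exponential interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension, which natural Hamiltonians with a finite exponential sum as potential are Liouville integrable with meromorphic first integrals. No growth condition is imposed, and the integrals may even be multivalued with virtually solvable monodromy. Only the known generalized Toda lattices occur. The corresponding necessary conditions were previously known for polynomial and rational integrals. We also compute the exact number of independent rational first integrals of every such Hamiltonian.

## 1. Introduction

Let Δ ⊂ ℝⁿ∖{0} be finite and let

$$H=\tfrac12(p,p)+\sum_{\alpha\in\Delta}c_\alpha e^{(\alpha,q)},\qquad c_\alpha\in\mathbb C^*,\quad (q,p)\in\mathbb C^{2n}. \tag{1}$$

Here ( , ) is the Euclidean product, extended bilinearly. Let 𝒜 be the algebra generated by the p_j and all e^{(m,q)}, m ∈ ℝⁿ. A first integral is *polynomial* if it lies in 𝒜, and *rational* if it lies in the fraction field of 𝒜.

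### Known results

Kozlov and Treshchev [KT] found necessary conditions for (1) to have n independent polynomial integrals. These lead to a list of diagrams (a)–(k).

Cases (a)–(j) are integrable [Bo, AvM, Sk, KT, DP]. Damianou and Papageorgiou [DP] treated (j) with unit coefficients. For arbitrary coefficients see Oshima [Os], and the earlier related work of Inozemtsev [In].

The strongest converse I know is due to Combot [Co]. For Δ contained in a lattice, he obtained necessary conditions for Liouville integrability with *rational* integrals. They are in essence condition (★) below, and they exclude (k). He listed the integrable cases for n = 2, 3. He also suggested that (k) might have a non-rational integral with simple ramification, such as a Darbouxian one.

These necessity proofs take leading terms of the integrals at infinity, so they do not apply to general meromorphic integrals. They also concern complete sets of integrals only.

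### New results

The relevant condition is the following.

> **(★)** Whenever α, β ∈ Δ are neither parallel nor orthogonal, 2(α,β)/(α,α) is a negative integer and 3α ∉ Δ.

Call H *solvably integrable* on a domain Ω ⊂ ℂ²ⁿ if there are a proper analytic subset Σ ⊂ Ω and a meromorphic germ F = (F₁ = H, F₂, …, F_n) such that:

- the F_j are in involution and dF₁∧…∧dF_n ≢ 0;
- F continues meromorphically along every path in Ω∖Σ;
- the monodromy group of F has a solvable subgroup of finite index.

The monodromy group is the image of π₁(Ω∖Σ) in the permutations of the branches of F. The definition covers meromorphic integrals and integrals algebraic over the meromorphic functions. It also covers Darbouxian integrals R₀ + Σλ_j log R_j with R_j meromorphic.

**Theorem A.** *For every n, Δ and (c_α), the following are equivalent.*

1. *Δ satisfies (★).*
2. *H is Liouville integrable with polynomial integrals.*
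3. *H is Liouville integrable with integrals meromorphic on ℂ²ⁿ.*
4. *H is solvably integrable on ℂ²ⁿ.*

*Moreover, if (★) fails, there is a bounded set K ⊂ ℂ²ⁿ such that H is not solvably integrable on any domain containing K.*

Join two vectors of Δ when they are not orthogonal. Let Δ_i be the connected components of this graph and E_i their mutually orthogonal spans. Call Δ_i *bad* if it violates (★).

**Theorem B.** *The maximal number of functionally independent rational first integrals of H, with no involution assumed, is*

$$n-\sum_{\Delta_i\ \mathrm{bad}}(\dim E_i-1).$$

*If Δ is connected and spans ℝⁿ, then either H is completely integrable or every rational first integral is a rational function of H.*

The implication (1)⇒(2) of Theorem A is assembled from the literature in §2, and (2)⇒(3)⇒(4) is trivial. What is new is (3)⇒(1), (4)⇒(1), the last assertion of Theorem A, and Theorem B.

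**Diagram (k).** Its potential is

$$c_1e^{2q_1}+c_2e^{4q_1}+c_3e^{6q_1}+e^{-3q_1-\sqrt3q_2}+c_4e^{2\sqrt3q_2},$$

where we allow the c_j to vanish. Condition (★) holds exactly when c₂ = c₁c₃ = 0. In all other cases there is no additional meromorphic or Darbouxian integral. This rules out the Darbouxian integral suggested in [Co].

**Real trigonometric polynomials.** The substitution q → iq turns such a potential, periodic or quasi-periodic, into (1) with Δ = −Δ. Then (★) says that any two frequencies are parallel or orthogonal. So the system is meromorphically, or solvably, integrable on ℂ²ⁿ if and only if it separates in orthogonal coordinates. For rational integrals and periodic potentials this is [Co, Corollary 1].

I make no claim about integrals defined only near the real phase space, or about incomplete sets of meromorphic integrals when n ≥ 3.

### Method

As in [Co], we rescale so that one exponential dominates. Continuation along loops in complex time then gives symplectic maps close to the identity. Obstructions from such contour integrals go back to Kozlov and Ziglin. Their usual perturbative form assumes that the integrals depend meromorphically on the small parameter (see for example [Ya]). That assumption is not available here, because our parameter vanishes at infinity in phase space.

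Instead we fix the parameter and use Ghys's idea [Gh] of iterated commutators converging to the identity. Integrability forces these commutators to become trivial. A computation shows that they never do.

## 2. The integrable cases

We use the following known result. In dimension r ≥ 2, the Hamiltonian is Liouville integrable with polynomial integrals in these cases:

- Δ is a Euclidean realization of the simple roots of a finite or affine Dynkin diagram, possibly twisted [Bo, AvM, RS]. The coefficients can be normalized by a complex translation of q and a rescaling of time.
- The potential is one of the following, with arbitrary constants A, B, C, D ([Sk]; [Os, §§4, 5, 7]; for r = 2 see also [Co]):

$$\sum_{j<r}e^{q_j-q_{j+1}}+Ae^{-q_1}+Be^{-2q_1}+Ce^{q_r}+De^{2q_r}, \tag{I}$$

$$\sum_{j<r}e^{q_j-q_{j+1}}+e^{q_{r-1}+q_r}+Ae^{-q_1}+Be^{-2q_1}. \tag{II}$$

*Proof of (1)⇒(2).* The Hamiltonian splits into the subsystems on the E_i and a free part. Subsystems with one degree of freedom are integrable. So assume that Δ is connected, has rank r ≥ 2, and satisfies (★).

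Suppose α, tα ∈ Δ with t ≠ 1. Choose β ∈ Δ neither parallel nor orthogonal to α. The sign condition in (★) gives t > 0, and we may assume t > 1. If φ is the angle between α and β, then k = 4cos²φ ∈ {1,2,3}. Both 2(α,β)/(β,β) and 2(tα,β)/(β,β) lie in {−1, −k}. Hence t = k, and (★) forces t = k = 2.

Keep only the longest vector on each ray. These vectors define an indecomposable generalized Cartan matrix with positive semidefinite symmetrization. It is of finite or affine type [Ka, Ch. 4]. If nothing was discarded, we are done.

Otherwise each discarded vector is half of a node all of whose bonds are double and which is longer than its neighbours. The diagrams having such a node are

$$C_r,\quad C_r^{(1)},\quad A_{2r}^{(2)},\quad A_{2r-1}^{(2)},\quad D_3^{(2)}.$$

After a similarity and a translation, the first three give (I) and the last two give (II). ∎

## 3. Monodromy near a dominant exponent

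### Rescaling

Call α ∈ Δ *dominant* if (α,β) < (α,α) for all β ∈ Δ∖{α}. Fix such an α. After a rotation, a dilation and a complex translation, we may assume α = 2e₁ and c_α = −1/2. These changes, and the next one, multiply the symplectic form and H by constants, so they preserve all our notions of integrability.

Write q = (x,y), p = (ξ,η), z = (x,ξ,y,η) and β = (a_β,b_β). Then

$$a_\beta=2(\alpha,\beta)/(\alpha,\alpha),\qquad \ell_\beta:=2-a_\beta>0\quad(\beta\ne\alpha).$$

For ε > 0, substitute x − log ε for x and p/ε for p. This turns ε²H into H_{u(ε)}, where

$$H_u=\tfrac12\big(\xi^2-e^{2x}+(\eta,\eta)\big)+\sum_{\beta\ne\alpha}u_\beta e^{a_\beta x+(b_\beta,y)},\qquad u_\beta(\varepsilon)=c_\beta\varepsilon^{\ell_\beta}.$$

We also treat the u_β as independent complex parameters.

Near x = ξ = 0, introduce coordinates (κ,τ) near (1,0) by

$$e^{-x}=\kappa^{-1}\cos\kappa\tau,\qquad \xi=\kappa\tan\kappa\tau .$$

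Then 2H₀ = (η,η) − κ². The flow of H₀ fixes κ and η, and sends (τ,y) to (τ+t, y+tη).

### The monodromy maps

Let σ₊ be the path from 0 to 2π along the real t-axis, passing above π/2 and below 3π/2. Let σ₋ be its mirror image. Along each path, log cos t returns to its initial value.

Let S_± send an initial condition to the value at t = 2π of the solution for H_u, continued along σ_±. These maps are holomorphic in (z,u) near (0,0). They are symplectic and preserve H_u. At u = 0 both equal

$$S:(\kappa,\tau,y,\eta)\mapsto(\kappa,\ \tau+2\pi-2\pi/\kappa,\ y+2\pi\eta,\ \eta),$$

which fixes z = 0.

Thus S₊ and S₋ generate a group 𝒢 of germs at (0,0) of families g = (g_u). Let 𝒢₀ be the normal subgroup of families that equal the identity at u = 0. Put

$$[f,g]=f^{-1}g^{-1}fg,\qquad \partial g=[g,S_+].$$

### Weights and leading fields

A function or vector field has *weight* b if translating y by v multiplies it by e^{(b,v)}. Give the monomial u^k the weight Σk_βb_β and the *order* Σk_βℓ_β. There are finitely many monomials below any given order.

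Translating y by v in H_u amounts to replacing u_β by e^{(b_β,v)}u_β. Hence, for g ∈ 𝒢₀, the coefficient of u^k in g − id has the weight of u^k.

Substitute u = u(ε). Either g becomes the identity, and we set ord g = ∞, or

$$g=\mathrm{id}+\varepsilon^\nu X+o(\varepsilon^\nu),\qquad X\neq0 .$$

In the second case we set ord g = ν and call X the *leading field* of g. It is a finite sum of fields of pure weight. Taylor's formula gives

$$\partial g=\mathrm{id}+\varepsilon^\nu(S^*-1)X+o(\varepsilon^\nu).\tag{2}$$

If f ∈ 𝒢₀ has order μ and leading field Y, it also gives

$$[f,g]=\mathrm{id}\pm\varepsilon^{\mu+\nu}[Y,X]+o(\varepsilon^{\mu+\nu}).\tag{3}$$

Write X_N for the Hamiltonian field of a function N.

**Lemma 1.** *A component of weight b ≠ 0 of a leading field equals X_N, where N is a first integral of H₀ of weight b. Every such integral satisfies*

$$N\circ S=m_bN,\qquad m_b=e^{2\pi(b,\eta)/\kappa}.$$

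*The component of weight 0 is annihilated by (S\*−1)².*

*Proof.* A leading field is symplectic and annihilates H₀. By linear independence of exponentials, so does each component.

The local first integrals of H₀ are the functions of κ, η and y₀ = y − τη. The map S adds 2πη/κ to y₀.

A closed 1-form ϖ of weight b ≠ 0 has the primitive ϖ(b·∂_y)/(b,b), by Cartan's formula. This primitive has weight b. So we may take N = e^{(b,y₀)}φ(κ,η), and the first two claims follow.

A Hamiltonian of the weight 0 component has constant y-derivatives. It therefore has the form (v,y₀) + φ(κ,η), which (S\*−1)² annihilates. ∎

Call g ∈ 𝒢₀ an *obstruction* if its leading field has a nonzero component of nonzero weight.

## 4. Existence of an obstruction

**Proposition 2.** *If Δ_i is bad, then for some dominant α ∈ Δ_i the group 𝒢₀ contains an obstruction. All weights of its leading field lie in E_i.*

### A commutator loop

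For the moment let α be any dominant vector. Split u = (u′,u″), where u′ corresponds to the vectors parallel to α. We write u_a for the coordinate of u′ belonging to (a,0).

For u″ = 0, the system is the product of a free motion and a system with one degree of freedom. In local energy–time coordinates for the latter, S₊ and S₋ shift time by functions of the energy. So they commute. Therefore

$$h_0=[S_-,S_+]\qquad\text{and}\qquad h_j=\partial^jh_0$$

equal the identity when u″ = 0.

The map h₀ is continuation along the closed loop Γ consisting of σ₊, then σ₋+2π, then σ₊+2π reversed, then σ₋ reversed. Let β be non-parallel to α. By variation of constants, the u_β-derivative of h₀ at u″ = 0 is the Hamiltonian field of

$$M_\beta(z,u')=\oint_\Gamma e^{a_\beta x(t)+(b_\beta,y(t))}\,dt .$$

The integral is taken along the solution for u″ = 0 starting at z. This solution closes up along Γ. So M_β is a first integral of H_{(u′,0)}, of weight b_β.

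**Lemma 3.**

(i) *If −a_β ∉ {0,1,2,…}, then M_β(·,0) ≢ 0.*

(ii) *Let −a_β be a positive integer. Suppose all indices a of u′ lie in (0,2) and some index differs from 1. Let a be the largest index different from 1. Then*

$$M_\beta(\cdot,u'(\varepsilon))=\varepsilon^{2-a}N+o(\varepsilon^{2-a}),\qquad N\not\equiv0 .$$

*Proof.* Put λ = (b_β,η) and

$$J_r=\oint_\Gamma e^{-rx(t)+\lambda t}\,dt,$$

so that M_β = e^{(b_β,y)}J_{−a_β}. Let J_r⁰ be the value of J_r at u′ = 0, x = ξ = 0, for a small real λ ≠ 0.

(i) We have J_r⁰ = (1 − e^{2πλ})(I₊ − I₋), where I_± = ∫_{σ_±} cos^r t · e^{λt} dt. For r > −1 we collapse the paths onto the real axis and use Cauchy's beta integral:

$$I_+-I_-=-2i\sin(\pi r)\,e^{\pi\lambda}\int_{-\pi/2}^{\pi/2}\cos^rt\;e^{\lambda t}dt
=\frac{2^{1-r}\pi^2i\,e^{\pi\lambda}}{\Gamma(-r)\,\Gamma\!\left(1+\frac{r+i\lambda}2\right)\Gamma\!\left(1+\frac{r-i\lambda}2\right)} .$$

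The two outer expressions are entire in r, so they agree for all r. Hence, for real r, J_r⁰ vanishes exactly when r ∈ {0,1,2,…}.

(ii) The equations of motion give

$$\ddot x=e^{2x}-\sum_s s\,u_se^{sx},\qquad \dot x^2=e^{2x}-\mathcal E-2\sum_s u_se^{sx}.$$

Here s runs over the indices of u′, and the constant 𝓔 equals κ² when u′ = 0. Compute the second derivative of e^{−rx(t)} and integrate by parts twice on Γ. This gives

$$(\lambda^2+r^2\mathcal E)J_r=r(r-1)J_{r-2}-r\sum_s(2r-s)\,u_sJ_{r-s}.\tag{4}$$

Clearly J₀ ≡ 0. If u_s = 0 for all s ≠ 1, then (4) gives J_r ≡ 0 for all integers r ≥ 1, by induction. So for these r, every monomial in the Taylor series of J_r in u′ contains some u_s with s ≠ 1. Among such monomials, u_a alone has the least order, 2 − a.

It remains to show that J′_r ≠ 0, where J′_r is ∂J_r/∂u_a at the point defining J_r⁰. Since a is not an integer, we may put ρ_r = J′_r/J⁰_{r−a}. Differentiating (4) and using J_r⁰ = 0, we get

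$$(\lambda^2+r^2)J_r'=r(r-1)J'_{r-2}-r(2r-a)J^0_{r-a}.$$

For r = 1, 2 the first term on the right vanishes, so ρ_r < 0. For r ≥ 3, use (4) at u′ = 0 with index r − a. This gives

$$(\lambda^2+r^2)\rho_r=r(r-1)\frac{\lambda^2+(r-a)^2}{(r-a)(r-a-1)}\,\rho_{r-2}-r(2r-a).$$

The coefficient of ρ_{r−2} is positive, because a < 2. Thus ρ_r < 0 for all r ≥ 1. ∎

**Lemma 4.** *Suppose M_β(·,u′(ε)) = ε^μN + o(ε^μ) with N ≢ 0. Suppose also that every monomial of weight b_β and order at most ℓ_β + μ has the form u_β(u′)^k. Then some h_j is an obstruction.*

*Proof.* The u_β-derivative of h_j at u″ = 0 has Hamiltonian (S₊\*−1)^jM_β. The function N is a first integral of H₀ of weight b_β. So the weight b_β part of the coefficient of ε^{ℓ_β+μ} in h_j is the Hamiltonian field of

$$c_\beta(m_{b_\beta}-1)^jN.$$

This field is nonzero. Hence ord h_j ≤ ℓ_β + μ for all j.

If no h_j were an obstruction, (2) and Lemma 1 would give ord h_{j+2} > ord h_j for all j. This is impossible, since only finitely many orders lie below a given bound. ∎

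### Proof of Proposition 2

*Case 1: Δ_i contains two non-parallel vectors with positive product.*

Let α be a longest vector occurring in such a pair. A longer vector having positive product with α would also occur in such a pair. Hence α is dominant.

Among the vectors not parallel to α, choose β with a_β maximal. Then 0 < a_β < 2, so Lemma 3(i) gives μ = 0. A monomial of weight b_β contains a factor from u″, and each such factor has order at least ℓ_β. If the monomial has order at most ℓ_β, it is therefore a single u_γ with a_γ = a_β and b_γ = b_β. So γ = β, and Lemma 4 applies.

*Case 2: all non-parallel vectors of Δ_i have nonpositive product.*

Since Δ_i is connected and has rank at least 2, it contains no two oppositely directed vectors. Consider pairs α, β ∈ Δ_i with (α,β) < 0, where α is longest on its ray and β is shortest on its ray. Such an α is dominant.

Suppose that for all these pairs a_β is an integer and the ray of α contains at most α and α/2. Then each ratio in (★) is 1, 2 or 4 times one of these negative integers, and (★) holds. As Δ_i is bad, some pair violates this supposition. For that pair, Lemma 3 gives the expansion required in Lemma 4, with μ < 2.

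Let γ lie neither on the ray of α nor on that of β. Then a_γ ≤ 0, so

$$(b_\gamma,b_\beta)=(\gamma,\beta)-a_\gamma a_\beta\le0 .$$

Hence a monomial of weight b_β contains a factor u_{tβ} with t ≥ 1. This factor has order at least ℓ_β. Any further factor from u″ adds at least 2 to the order. So a monomial of order at most ℓ_β + μ has no further such factor, and its weight forces t = 1. Lemma 4 applies again.

*The weights.* The system H_u splits along E_i ⊕ E_i^⊥. On the second factor it is a small perturbation of free motion, so its solutions are holomorphic in a disc containing σ₊ and σ₋. Thus S₊ = S₋ on that factor. Each h_j is therefore the product of a map of the first factor with the identity, and its weights lie in E_i. ∎

## 5. Proof of Theorem A

### Commutators that never vanish

**Lemma 5.** *Let g be an obstruction, and put*

$$g_0=g,\qquad g_1=\partial^4g,\qquad g_{r+2}=[g_r,g_{r+1}].$$

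*Then every g_r has finite order, and the leading fields Z_r satisfy Z_{r+2} = ±[Z_r,Z_{r+1}].*

Here and below, the subscript of g_r is a sequence index.

*Proof.* Let Z₀ be the leading field of g. Define Z₁ = (S\*−1)⁴Z₀ and Z_{r+2} = [Z_r,Z_{r+1}]. By (2) and (3), it suffices to show that no Z_r vanishes.

Let b ≠ 0 be a longest weight of Z₀, and let X_N be the corresponding component. Put d₀ = d₁ = 1 and d_{r+2} = d_r + d_{r+1}. A sum of d weights of Z₀ equals db only if all of them equal b. So the component of Z_r of weight d_rb has Hamiltonian N_r, where

$$N_0=N,\qquad N_1=w^4N,\qquad N_{r+2}=\pm\{N_r,N_{r+1}\},\qquad w=m_b-1 .$$

Functions φ, ψ of (κ,η) Poisson commute. Since {N,H₀} = 0 and N has weight b,

$$\{N,\varphi\}=N\,D\varphi,\qquad D=b\cdot\partial_\eta+\kappa^{-1}(b,\eta)\,\partial_\kappa .\tag{5}$$

Therefore

$$\{N^d\varphi,N^e\psi\}=N^{d+e}(d\,\varphi\,D\psi-e\,\psi\,D\varphi).$$

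At (κ,η) = (1,0) we have w = 0 and Dw = 2π(b,b) ≠ 0. Put i₀ = 0, i₁ = 4 and i_{r+2} = i_r + i_{r+1} − 1. By induction,

$$N_r=N^{d_r}w^{i_r}\varphi_r(\kappa,\eta),\qquad \varphi_r(1,0)\ne0,$$

provided that d_ri_{r+1} − d_{r+1}i_r never vanishes.

The sequences d_r and i_r − 1 both satisfy the Fibonacci recursion. Hence

$$d_ri_{r+1}-d_{r+1}i_r=4(-1)^r-(d_{r+1}-d_r).$$

The differences d_{r+1} − d_r are 0, 1, 1, 2, 3, 5, 8, …, and never equal ±4. So every N_r is nonzero. It has nonzero weight, so it is nonconstant. ∎

### Commutators that converge

The next lemma is a version of Ghys's estimate [Gh]. Let B_ρ denote concentric balls of radius ρ. The *displacement* of a map f is sup|f − id|.

**Lemma 6.** *Let f₀, f₁ be holomorphic on B_ρ, with displacement at most δ ≤ ρ/200. Then all the maps f_{r+2} = [f_r,f_{r+1}] are defined on B_{ρ/2}, and all intermediate points of the compositions lie in B_ρ. The displacement of f_r on B_{ρ/2} is at most 2^{1−r}δ. Holomorphic dependence on parameters is preserved.*

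*Proof.* Put δ_r = 2^{1−r}δ, t_r = 2^{−r}ρ/8 and ρ_r = (1+2^{−r})ρ/2. Then δ_r/t_r < 1/12 and ρ_{r+1} = ρ_r − 2t_r.

Assume that f_r and f_{r+1} have displacements at most δ_r and δ_{r+1} on B_{ρ_r}. By Cauchy's estimate, their differences from the identity are (δ_r/t_r)-Lipschitz on B_{ρ_r−t_r}. By the contraction principle, their inverses exist on B_{ρ_r−t_r−δ_r} and are (12/11)-Lipschitz there.

On B_{ρ_{r+1}} we have |f_rf_{r+1} − f_{r+1}f_r| ≤ 2δ_r²/t_r. Applying f_r^{−1}f_{r+1}^{−1} to both maps gives

$$|f_{r+2}-\mathrm{id}|\le3\delta_r^2/t_r\le\delta_{r+2}.$$

This completes the induction. ∎

### Choice of the bounded set

Suppose (★) fails. Take an obstruction from Proposition 2 and form the sequence g_r of Lemma 5.

Choose a small ball B_ρ about z = 0 and a small polydisc U about u = 0 with two properties. First, g₀ and g₁ are holomorphic on B_ρ×U with displacement at most ρ/200. Second, the trajectories defining them stay in a compact set K. By Lemma 6, g_r → id uniformly on B_{ρ/2}×U.

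For each integer k ≥ 1 and each sufficiently large r, apply Lemma 6 on B_{ρ/4} to the powers

$$f_0=g_r^{\,k},\qquad f_1=g_{r+1}^{\,k}.$$

This gives maps f_j = f_j^{(k,r)}, holomorphic on B_{ρ/8}×U. By (3) and Lemma 5, the leading field of f_j is a nonzero multiple of Z_{r+j}.

At u = u(ε), the map f_j depends real-analytically on ε in a fixed interval (0,ε₀). It therefore equals the identity for at most countably many ε. There are countably many triples (k,r,j), so we can **fix ε such that none of the maps f_j^{(k,r)} is the identity**.

We show that H_{u(ε)} is not solvably integrable on any domain Ω ⊃ K. Undoing the rescaling, which is affine, then proves Theorem A.

### The contradiction

Suppose F and Σ exist. The monodromy group has a normal solvable subgroup 𝔐 of finite index k. Let s be its derived length.

Choose z₀ ∈ B_{ρ/8}∖Σ at which one branch, again called F, is a holomorphic submersion. Complete F to local canonical coordinates (θ,F). Let W be a small ball about z₀ whose double 2W lies in this chart and in B_{ρ/8}∖Σ. All branches of F are meromorphic on 2W.

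Take r so large that f₀ and f₁ satisfy the hypothesis of Lemma 6 on W. By increasing r, we can make all the f_j as close to the identity as we wish.

The map f₀ is continuation of solutions along a path in complex time. The trajectory of z₀ stays in K. It is not contained in Σ, so it meets Σ only at isolated times, and a small deformation of the path avoids them. Close this trajectory to a loop in Ω∖Σ by a segment in 2W.

First integrals are constant along the flow. So, for every branch F̃, the germ of F̃∘f₀ at z₀ is the continuation of F̃ backwards along this loop. By the identity theorem, this equality holds throughout W. Thus composition with f₀ permutes the branches by an element of the monodromy group.

The same argument applies to g_r and g_{r+1}. Since f₀ and f₁ are their k-th powers, they act by elements of 𝔐. Commutators act by the corresponding commutators, because the compositions take place in 2W. By induction, f_{2j} and f_{2j+1} act by elements of the j-th derived subgroup of 𝔐. In particular, f_{2s} and f_{2s+1} preserve F.

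A symplectic map preserving F preserves the fields X_{F_i} = ∂/∂θ_i. On a fixed coordinate polydisc about z₀, our two maps therefore have the form

$$(\theta,F)\mapsto(\theta+c(F),F).$$

For large r they consequently commute near z₀. So f_{2s+2} is the identity near z₀, and hence on B_{ρ/8}. This contradicts the choice of ε. ∎

## 6. Proof of Theorem B

For F ∈ 𝒜, let F_top be its part of highest degree in p. If F is a first integral, then p·∂_qF_top = 0, so F_top ∈ ℂ[p].

We shall use the following fact, over any field of constants containing ℂ.

> **(C)** Let V(x) be a nonconstant exponential sum and let 𝗁₀ = ξ²/2 + V(x). Every polynomial in ξ and exponentials of x that commutes with 𝗁₀ is a polynomial in 𝗁₀.

Indeed, the even and odd parts in ξ commute with 𝗁₀ separately. Write the even part as G(𝗁₀,x); commutation gives ∂_xG = 0. The square of the odd part is then a polynomial P(𝗁₀). Setting ξ = 0 gives P(V(x)) = 0, so P = 0.

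**Step 1. Every rational integral is a quotient of polynomial integrals.**

This is the time-reversal argument for Darboux polynomials; compare [MP]. Write the integral as P/Q, with P and Q coprime in the factorial ring ℂ[p][e^{(m,q)} : m ∈ L]. Here L ⊂ ℝⁿ is a finitely generated group containing Δ.

Then Ṗ = ΛP and Q̇ = ΛQ, where Λ = Λ₁ + Λ₀ has degree at most 1 in p. In top degree,

$$\Lambda_1P_{\rm top}=p\cdot\partial_qP_{\rm top}.$$

Comparing Newton polytopes shows that Λ₁ is independent of q. So Λ₁ = (m,p), where m is any exponent occurring in P_top.

After multiplying P and Q by e^{−(m,q)}, we have Λ = Λ₀(q). Then Q̄ = Q(q,−p) has cofactor −Λ. So PQ̄ and QQ̄ are first integrals, with quotient P/Q.

From now on, F is a polynomial integral of degree d in p.

**Step 2. F_top is invariant under the reflection s_β for every β ∈ Δ.**

Use orthonormal coordinates (x,y) with x along β, and momenta (ξ,η). Let V(x) be the y-independent part of the potential. It is nonconstant. For n = 1 the claim follows from (C), so let n ≥ 2.

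Consider terms f(η)ξ^k e^{ax+(b,y)}, with f rational and homogeneous of degree j. Call j the η-degree and j + k the total degree. We work with formal series whose η-degrees are bounded above and which have finitely many terms of each η-degree.

Perform the usual averaging in y. At stage i = 1, 2, …, remove the y-dependent terms of H of η-degree 1 − i by exp(ad χ_i). The function χ_i is obtained by dividing each such term by ±(b,η).

Inductively, χ_i has η-degree −i and total degree at most −1. So ad χ_i lowers total degree by at least 2, and the composition converges formally. It sends H to (η,η)/2 + 𝗁, where 𝗁 is independent of y and

$$\mathsf h=\mathsf h_0+(\text{terms of negative }\eta\text{-degree and total degree}\le0).$$

It sends F to a series F̃ of total degree at most d, whose part of total degree d is F_top.

Each Fourier component of F̃ in y commutes with the new Hamiltonian. For frequency b ≠ 0, its part A of highest η-degree satisfies (b,η)A = 0. So F̃ is independent of y and commutes with 𝗁.

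By (C), the part of F̃ of highest η-degree j is Σf_k(η)𝗁₀^k. Looking at the highest power of ξ shows that j + 2k ≤ d for all k that occur. Subtract Σf_k(η)𝗁^k. This series has total degree at most d, and its part of total degree d is even in ξ.

After finitely many such subtractions, the remainder has negative η-degree. Since F_top is a polynomial, it is even in ξ.

**Step 3. If Δ_i is bad, F_top is invariant under the rotations of a plane in E_i containing a vector of Δ_i.**

Take α and an obstruction from Proposition 2. Let X_N be a nonzero component of its leading field, of weight b ≠ 0.

The rescaling of §3 turns F into ε^{−e}(F⁰ + o(1)), where F⁰ ≠ 0 is a polynomial integral of H₀. It is homogeneous of degree e when the momenta have degree 1 and e^{ax+(b′,y)} has degree a.

Each Fourier component of F⁰ in y is an integral of H₀, and so has a q-independent top form. Hence F⁰ is independent of y. By (C),

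$$F^0=\Phi(\xi^2-e^{2x},\eta)=\Phi(-\kappa^2,\eta)$$

for a polynomial Φ. The q-independent part Φ(ξ²,η) is nonzero and consists of terms of F of degree e. So e ≤ d. Also e ≥ d, because F_top is independent of q. Hence F_top = Φ(ξ²,η).

The obstruction preserves the rescaled integral, so its leading field annihilates F⁰. Taking the weight b part gives {N,F⁰} = 0. By (5), DF⁰ = 0, that is,

$$\big(\xi\,b\cdot\partial_\eta-(b,\eta)\,\partial_\xi\big)F_{\rm top}=0 .$$

This is invariance under the rotations of span(α,b) ⊂ E_i.

**Step 4. If Δ_i is bad, F_top is invariant under O(E_i).**

Let G ⊂ O(n) be the stabilizer of F_top. By Steps 2 and 3, there is a subspace L ⊂ E_i with α ∈ L, dim L ≥ 2 and O(L) ⊂ G. Take L maximal.

Suppose L ≠ E_i. By connectedness, some β ∈ Δ_i lies neither in L nor in L^⊥. Then L and s_βL are distinct hyperplanes of L′ = L + ℝβ, and G contains both of their orthogonal groups. The algebra 𝔰𝔬(L) is maximal in 𝔰𝔬(L′), since the quotient is its irreducible real representation L. So O(L′) ⊂ G, contradicting maximality.

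**Step 5. Counting.**

Let N₀ be the number in Theorem B. By Step 4, every top form is a polynomial in N₀ fixed homogeneous polynomials. These are the squared lengths of the projections of p to the bad E_i, and linear coordinates on the orthogonal complement of those spaces.

Hence the polynomial integrals of degree at most d form a space of dimension O(d^{N₀}). So at most N₀ of them are algebraically independent. By Step 1, the same bound holds for rational integrals.

The bound is attained. Take the Hamiltonian of each bad component, the integrals from §2 for the other components, and the free momenta.

Finally, suppose Δ is connected, spanning and bad. Then F_top = c(p,p)^k. Subtracting c(2H)^k and using induction on the degree gives F ∈ ℂ[H]. By Step 1, every rational integral lies in ℂ(H). ∎
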